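\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openprob}[theorem]{Open Problems}

\begin{document}

\title[The Strong Harnack inequality at large velocities]{The Strong Harnack inequality for the Boltzmann equation at large velocities}
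\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Strong Harnack inequality for the spatially inhomogeneous Boltzmann equation without cutoff that is uniform up to infinite velocity. It holds for hard and moderately soft potentials, under the usual bounds on the mass, energy and entropy densities. When $\gamma\le0$ we also require stretched exponential decay of the initial datum. The inequality has no tail term and no waiting time, and it comes with the bound $|\partial^\alpha f|\le C_\alpha\jb v^{N|\alpha|}f$ for all derivatives.

As a consequence, when $\gamma+2s<1$, the supremum of $f$ over an entire energy shell $\T^d\times\{|v|=R\}$ is at most $\exp(CR\sqrt{\log R})$ times its infimum over the same shell at a later time. This range contains the hard and moderately soft inverse power laws in dimension three. We show that the order $R\sqrt{\log R}$ is optimal.
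\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem formulation}
Let $d\ge2$, $T\in(0,\infty]$ and $\T^d=\R^d/\mathbb Z^d$. We study the Boltzmann equation
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=\Q(f,f),\qquad t\in[0,T),\ x\in\T^d,\ v\in\R^d,
\end{equation}
with collision operator
\[
\Q(F,G)(v)=\int_{\R^d}\int_{\mathbb S^{d-1}}\big[F(v_*')G(v')-F(v_*)G(v)\big]\,|v-v_*|^\gamma\,b(\cos\theta)\dd\sigma\dd v_*.
\]
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v_*'=v+v_*-v'$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. As in \cite{IS-global}, the kernel is a standard non-cutoff kernel for hard or moderately soft potentials:
\begin{equation}\label{eq:kernel}
b(\cos\theta)\approx\theta^{-(d-1)-2s},\qquad s\in(0,1),\qquad\gamma+2s\in[0,2].
\end{equation}
By a \emph{solution} we mean a smooth function $f\ge0$ satisfying \eqref{eq:B} whose derivatives of all orders decay faster than any power of $|v|$, locally uniformly in $t$. These properties are only used qualitatively. The quantitative assumption is that, for all $(t,x)$,
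\begin{equation}\label{eq:H}
0<m_0\le\int f\dd v\le M_0,\qquad\int f|v|^2\dd v\le E_0,\qquad\int f\log f\dd v\le H_0.
\end{equation}
Soft potentials do not generate decay in velocity, so we also assume, with $\jb v=(1+|v|^2)^{1/2}$:
\begin{equation}\label{eq:D}
\text{if }\gamma\le0,\quad\text{then }f(0,x,v)\le A_0e^{-a_0\jb v^{\beta_0}}\text{ for some }A_0,a_0>0,\ \beta_0\in(0,1].
\end{equation}
We refer to $d,\gamma,s,b$ and the constants in \eqref{eq:H}--\eqref{eq:D} as \emph{the data}.

Equation \eqref{eq:B} is a non-local kinetic equation. Indeed, $\Q(f,g)=\LL_fg+c_b(f*_v|\cdot|^\gamma)g$, where $c_b>0$ and
\[
\LL_fg(t,x,v)=\mathrm{PV}\int_{\R^d}\big[g(t,x,v+w)-g(t,x,v)\big]K(t,x,v,w)\dd w,
\]
with a kernel $K\ge0$ of order $2s$ that depends on $f$; see Subsection \ref{ss:kernel}. For linear equations of this type the local Strong Harnack inequality is false, even with constant coefficients \cite{KW-fail}. The reason is that the non-local tail can concentrate in $x$.

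Under \eqref{eq:H}--\eqref{eq:D} it is known that $f$ is smooth and rapidly decaying \cite{IS-global}, and that it lies above a Gaussian \cite{IMS-lower}. Dividing one bound by the other gives a Harnack inequality on $\{|v|\le R\}$ with constant $e^{CR^2}$. This constant is as large as $1/f$ can be, so it says nothing about the shape of $f$ at large velocities. We ask whether $f$ is controlled there \emph{by its own values}, however small they are.

\subsection{Main results}
In Theorems \ref{thm:SH}--\ref{thm:shell} and Corollary \ref{cor:rate}, $f$ is a solution of \eqref{eq:B}--\eqref{eq:kernel} satisfying \eqref{eq:H}--\eqref{eq:D}. We fix $\tau>0$, and $C$ depends only on $\tau$ and the data. In particular, $C$ does not depend on $T$. For $z_0=(t_0,x_0,v_0)$ we use the kinetic cylinder
\[
Q_r(z_0)=\big\{-r^{2s}\le t-t_0\le0,\ |x-x_0-(t-t_0)v_0|<r^{1+2s},\ |v-v_0|<r\big\}.
\]

\begin{theorem}[Strong Harnack inequality]\label{thm:SH}
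There are $N,\varsigma\ge1$, depending only on $d,\gamma,s$ and, if $\gamma\le0$, on $\beta_0$, such that the following holds at every point $z_0$ with $\tau\le t_0<T$. For $0<r\le C^{-1}\jb{v_0}^{-N}$,
\begin{equation}\label{eq:SH}
\sup_{Q_r(z_0)}f\le2\inf_{Q_r(z_0)}f.
\end{equation}
For every multi-index $\alpha$ in the variables $(t,x,v)$,
\begin{equation}\label{eq:logder}
|\partial^\alpha f(z_0)|\le\big(C\jb{v_0}^N\big)^{|\alpha|}(|\alpha|!)^\varsigma f(z_0).
\end{equation}
The non-local tail satisfies
\begin{equation}\label{eq:tail}
\int_{|w|\ge1/2}f(t_0,x_0,v_0+w)\,K(z_0,w)\dd w\le C\jb{v_0}^Nf(z_0).
\end{equation}
\end{theorem}

The Maxwellian $e^{-|v|^2}$ shows that the radius in \eqref{eq:SH} has to shrink at least like $|v_0|^{-1}$. The next theorem compares points at any distance.

\begin{theorem}[Pointwise Harnack inequality]\label{thm:pw}
\leavevmode
\begin{enumerate}[i.]
\item Let $\tau\le t<T$, $x\in\T^d$, $v_1,v_2\in\R^d$ and $L=\log(3+|v_1|+|v_2|)$. Then
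\begin{equation}\label{eq:vel}
\Big|\log\frac{f(t,x,v_1)}{f(t,x,v_2)}\Big|\le C\Big(L+\sqrt L\,|v_1-v_2|+\big||v_1|^2-|v_2|^2\big|\Big).
\end{equation}
\item Let $\tau\le t_1<t_2<T$ and $x_1,x_2,v_1,v_2\in\R^d$. Set $u=\frac{x_2-x_1}{t_2-t_1}$, $V=3+|v_1|+|v_2|+|u|$ and $L=\log V$. Then
\begin{equation}\label{eq:pw}
\log\frac{f(t_1,x_1,v_1)}{f(t_2,x_2,v_2)}\le C\Big(L^2+(t_2-t_1)V^{\gamma+2s}L+\sum_{i=1,2}\Big[\sqrt L\,|v_i-u|+\big||v_i|^2-|u|^2\big|\Big]\Big).
\end{equation}
\end{enumerate}
\end{theorem}

On the torus this gives a global statement. Write $\Sigma_R=\T^d\times\{|v|=R\}$.

\begin{theorem}[Harnack inequality on energy shells]\label{thm:shell}
For $R\ge3$ and $\tau\le t_1<t_2<T$,
\begin{equation}\label{eq:shell}
\sup_{\Sigma_R}f(t_1)\le\exp\Big[C\Big(R\sqrt{\log R}+\frac R{t_2-t_1}+(t_2-t_1)R^{\gamma+2s}\log R\Big)\Big]\inf_{\Sigma_R}f(t_2).
\end{equation}
\end{theorem}

If $\gamma+2s<1$ and the times are fixed, the first term in the exponent dominates. Its order cannot be improved.

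\begin{theorem}[Optimality]\label{thm:opt}
Let $\gamma+2s\in[0,1)$. There is $c>0$ such that for all large $R$ one can find a Schwartz function $f_0^R(v)>0$ with the following property. Any $x$-independent solution on $[0,3)$ with initial datum $f_0^R$ satisfies \eqref{eq:H}--\eqref{eq:D} with constants independent of $R$, and
\[
f(1,Re_1)\ge\exp\big(cR\sqrt{\log R}\big)\,f(t,Re_2)\qquad\text{for all }t\in[0,2].
\]
\end{theorem}

For the existence of smooth $x$-independent solutions we refer to \cite{ChenHe,He} and the references in \cite{IS-global}.

\begin{corollary}[Rigidity of the tails]\label{cor:rate}
Let $\gamma+2s<2$, $0<t_1<t_2<T$, $x_0\in\T^d$ and $e\in\mathbb S^{d-1}$. As $|v|\to\infty$, uniformly in $x$,
\[
f(t_1,x,v)\le e^{o(|v|^2)}f(t_2,x_0,|v|e),\qquad f(t_2,x,v)\ge e^{-o(|v|^2)}f(t_1,x_0,|v|e).
\]
For $t>0$, the Gaussian rate $\mathfrak a=\liminf_{R\to\infty}R^{-2}\log\big(1/f(t,x,Re)\big)$ does not depend on $e$ and is non-increasing in $t$. Except for at most countably many $t$, it does not depend on $x$.
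\end{corollary}

\begin{remark}
\leavevmode
\begin{enumerate}[i.]
\item For inverse power laws in dimension three, $\gamma+2s=1-2s<1$. So \eqref{eq:shell} has the optimal order for all hard and moderately soft potentials of this family.
\item Theorem \ref{thm:opt} with $t=1$ shows that the factor $\sqrt L$ in \eqref{eq:vel} is needed when $\gamma+2s<1$. Maxwellians show that the term $||v_1|^2-|v_2|^2|$ is needed.
\item If $\gamma>0$, no quantitative assumption is made on the initial datum beyond \eqref{eq:H}. For $x$-independent solutions, \eqref{eq:H} follows from the conservation laws and the $H$-theorem, so the results are unconditional in that case.
\end{enumerate}
\end{remark}

\subsection{Contribution}
Loher \cite{Loher-div} proposed to recover the Strong Harnack inequality for non-local kinetic equations by imposing the equation for all velocities and bounding the tail by local quantities. The Boltzmann equation is the stated goal of that work, and a semi-local Strong Harnack inequality for it is given in \cite{Loher-B}. These papers are our starting point, although we do not use their results. They compare a past cylinder with a future one, and they estimate the tail in $L^1$.

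Theorem \ref{thm:SH} holds on a single cylinder, its constant is independent of the velocity, and the tail bound \eqref{eq:tail} is pointwise. It also gives $|\nabla_{t,x,v}\log f|\le C\jb v^N$, whereas \cite{IS-global,IMS-lower} yield $e^{C\jb v^2}$. We know of no earlier polynomial bound on the logarithmic derivatives for the inhomogeneous non-cutoff Boltzmann equation.

Theorem \ref{thm:shell} lowers the exponent $R^2$ to $R\sqrt{\log R}$ when $\gamma+2s<1$, and Theorem \ref{thm:opt} shows that this is the true order. Corollary \ref{cor:rate} cannot be obtained from upper and lower Gaussian bounds with different rates. It says that a Gaussian upper bound along one ray at one point forces a global one, with essentially the same rate, at all earlier positive times. It also says that anisotropic Gaussian tails disappear instantly.

\subsection{Literature}

\subsubsection{On the Strong Harnack inequality}
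The inequality holds for local kinetic equations with rough coefficients \cite{GIMV}, and for non-local parabolic equations \cite{KW-par}. For non-local kinetic equations, Imbert and Silvestre proved the Weak Harnack inequality \cite{IS-weak}. Their change of variables \cite{IS-global} makes such local estimates uniform at large velocities. The Weak Harnack inequality bounds averages of $f$ in the past, and the counterexample of Kassmann and Weidner \cite{KW-fail} shows that linear local arguments cannot replace these averages by point values. Sharp bounds on fundamental solutions are due to Hou and Zhang \cite{HZ} for constant coefficients. Auscher and Niebel \cite{AN} obtained sharp upper bounds for rough kernels.

\subsubsection{On pointwise bounds}
The conditional theory under \eqref{eq:H} was developed in \cite{Sil,IMS-decay,IMS-lower,IS-global}; see also \cite{FRW,GHS}. Exponential tails for the homogeneous equation are studied in \cite{GPV,GPT,Fou}, and Gevrey regularity near equilibrium in \cite{DLL}. Bounds on $\nabla\log f$ go back to Li and Yau \cite{LY} and Hamilton \cite{Ham} for the heat equation. In kinetic theory they are known for the heat kernel of the fractional Kolmogorov equation \cite{HZ} and for the homogeneous Landau equation with Maxwellian molecules \cite{CFGJW}. The latter bounds are a key input for propagation of chaos by relative entropy.

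\begin{openprob}
\leavevmode
\begin{enumerate}
\item What is the optimal $N$ in \eqref{eq:logder}? The value produced by our proof is large.
\item Can \eqref{eq:D} be replaced by decay faster than every power?
\item What is the optimal constant in \eqref{eq:shell} when $\gamma+2s\ge1$?
\end{enumerate}
\end{openprob}

\subsection{Strategy}

\subsubsection{For the Strong Harnack inequality}
In the Boltzmann equation the tail is produced by the solution itself, and we show that the solution cannot concentrate below a polynomial scale. Let $V\approx\jb{v_0}$. A Gevrey estimate shows that, on a box of polynomial size ending at $z_0$, the solution differs from a polynomial of degree at most $V^3$ by at most $2^{-V^3}$. This error is smaller than the Gaussian lower bound, so it is negligible \emph{relative to $f$}. By Markov's inequality, $f$ is then comparable to its maximum on a sub-box of polynomial size. Two collisions and one free flight carry this lower bound to $z_0$ with polynomial loss. The box is tilted so that the three moves are possible from anywhere in it, and this removes the waiting time.

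Polynomial approximation is a classical tool for the propagation of smallness; see for instance \cite{Ves}. Our barriers are in the spirit of \cite{IS-weak,IMS-lower}.

The argument needs stretched exponential decay and Gevrey regularity, each with an arbitrary exponent. We prove them in Sections \ref{sec:decay} and \ref{sec:gevrey}, by the contact point method of \cite{Sil,IMS-decay} and by a hypoelliptic energy method as in \cite{Bou,AMUXY}. These two sections are preparatory, and we make no claim of novelty or optimality for them.

\subsubsection{For the inequality on energy shells}
By \eqref{eq:tail}, comparing two velocities connected by one collision costs a power of $R$ times a Gaussian in the length of the jump. Jumps of length $\sqrt{\log R}$ therefore cost only $C\log R$ in the exponent, and $CR/\sqrt{\log R}$ of them cross the sphere. The geometry is that of the anisotropic distance of Gressman and Strain \cite{GS}. Positions are compared by a chain along a characteristic.

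\subsection{Notation}
We write $z=(t,x,v)$, $\TT=\partial_t+v\cdot\nabla_x$ and
\[
\delta_w^2g(v)=g(v+w)+g(v-w)-2g(v).
\]
Functions on $\T^d$ are identified with periodic functions on $\R^d$. We often omit $(t,x)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\tau$ and the data. Since $\tau$ is arbitrary, any estimate proved for $t\ge\tau$ may be used for $t\ge\tau/2$.

\subsection{Outline}
Section \ref{sec:prelim} collects preliminaries. Sections \ref{sec:decay} and \ref{sec:gevrey} contain the decay and Gevrey estimates. Theorem \ref{thm:SH} is proved in Section \ref{sec:SH}. Theorems \ref{thm:pw} and \ref{thm:shell} and Corollary \ref{cor:rate} follow in Section \ref{sec:pw}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional estimates}
We use three known results.

\begin{theorem}\label{thm:known}
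Let $f$ be a solution of \eqref{eq:B}--\eqref{eq:kernel} satisfying \eqref{eq:H}.
\begin{enumerate}[i.]
\item \textup{\cite[Theorem 1.3]{IMS-decay}} If $q$ is large enough and $f(0)\le C_0\jb v^{-q}$, then $f\le C\jb v^{-q}$ on $[0,T)$. Here $C$ depends also on $C_0$ and $q$.
\item \textup{\cite[Theorem 1.2]{IS-global}} If \eqref{eq:D} holds, then $|\partial^\alpha f|\le C_{\alpha,q}\jb v^{-q}$ for $t\ge\tau$ and all $\alpha,q$.
\item \textup{\cite[Theorem 1.2]{IMS-lower}} For $t\ge\tau$ we have $f\ge e^{-C\jb v^2}$.
\end{enumerate}
The constants do not depend on $T$.
\end{theorem}

The uniformity in time in iii.\ follows by applying the cited theorem on $[t-\tau,t]$.

\subsection{The non-local kernel}\label{ss:kernel}
Replacing $b(\cos\theta)$ by $[b(\cos\theta)+b(-\cos\theta)]\mathbf 1_{\theta\le\pi/2}$ does not change $\Q(f,f)$, and we do so from now on. Put $v'=v+w$ and $v_*'=v+y$. Then $y\perp w$, $|w|\le|y|$ and $v_*=v+y+w$. The Carleman representation and the cancellation lemma \cite{ADVW,Sil} (see also \cite[Section 2.1]{IMS-decay}) give
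\begin{equation}\label{eq:carleman}
\begin{aligned}
\Q(F,G)&=\LL_FG+c_b\,(F*|\cdot|^\gamma)\,G,\\
\LL_FG(v)&=\mathrm{PV}\iint F(v+y)\big[G(v+w)-G(v)\big]\dd\nu(y,w),
\end{aligned}
\end{equation}
with $c_b>0$. The measure $\nu$ is invariant under $w\mapsto-w$, and for $\Psi\ge0$
\begin{equation}\label{eq:nu}
\iint\Psi\dd\nu\approx\int_{\R^d}|y|^{\gamma+2s}\int_{\substack{w\perp y\\|w|\le|y|}}\frac{\Psi\dd w}{|w|^{d-1+2s}}\dd y
=\int_{\R^d}\frac1{|w|^{d+2s}}\int_{\substack{y\perp w\\|y|\ge|w|}}\Psi\,|y|^{\gamma+2s+1}\dd y\dd w.
\end{equation}
Hence $K$ is even in $w$ and has the form
\[
K(v,w)=\int_{y\perp w,\ |y|\ge|w|}f(v+y)\,\mathsf k(|y|,|w|)\dd y,\qquad\mathsf k\approx|y|^{\gamma+2s+1}|w|^{-d-2s}.
\]
Since $c_b>0$, a solution satisfies $\TT f\ge\LL_ff$. With $u=v+y$, orthogonality gives
\begin{equation}\label{eq:geom}
v\cdot w=u\cdot w,\qquad|u|^2+|v+w|^2=|v|^2+|v_*|^2.
\end{equation}

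\begin{lemma}\label{lem:K}
For $t\ge\tau$ the following holds.
\begin{enumerate}[i.]
\item $|\nabla_v^jK(v,w)|\le C\jb v^3|w|^{-d-2s}$ for $j=0,1,2$.
\item $K(v,w)\ge c|w|^{-d-2s}e^{-C(p^2+|w|^2)}$, where $p=|v\cdot w|/|w|$.
\item Let $|v-v_0|\le3$, and let $|w|_*$ denote either $|w|$ or $(|w|^2+(v_0\cdot w)^2)^{1/2}$. Then for $r>0$
\[
\int\min\{1,|w|_*^2/r^2\}\,K(v,w)\dd w\le C\jb{v_0}^{\gamma+2s}r^{-2s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part i.\ follows from Theorem \ref{thm:known}.ii and $|y|^{\gamma+2s+1}\le C\jb v^3\jb{v+y}^3$.

For ii., let $u_0$ be the point of $v+w^\perp$ closest to the origin, so that $|u_0|=p$. Choose a unit vector $e\in w^\perp$ with $e\cdot(u_0-v)\ge0$. On the unit ball of $w^\perp$ centred at $u_0-v+(|w|+2)e$ we have $|y|\ge|w|+1$ and $|v+y|\le p+|w|+3$. Now use Theorem \ref{thm:known}.iii.

For iii., \eqref{eq:geom} gives $|w|_*\le C\jb u|w|$ on the support of $\nu$. By \eqref{eq:nu}, the integral is at most
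\[
Cr^{-2s}\int f(u)\,|u-v|^{\gamma+2s}\jb u^{2s}\dd u,
\]
and Theorem \ref{thm:known}.ii applies.
\end{proof}

\subsection{A barrier in a tube}
Fix $v_0$ and a norm $|\cdot|_*$ as in Lemma \ref{lem:K}.iii. The \emph{tube} with top $\bar z=(\bar t,\bar x,\bar v)$, height $h$ and radius $r$ is
\[
\mathcal C=\{\bar t-h\le t\le\bar t,\ \Theta\le1\},\qquad\Theta(z)=\frac{|x-\bar x-(t-\bar t)v|_*^2}{h^2r^2}+\frac{|v-\bar v|_*^2}{r^2}.
\]
Its \emph{bottom} is $\mathcal C\cap\{t=\bar t-h\}$. On $\mathcal C$ we have
\begin{equation}\label{eq:tubesize}
|v-\bar v|_*\le r,\qquad|x-\bar x-(t-\bar t)\bar v|_*\le2hr.
\end{equation}
We also set $J_r(z)=\int_{|w|_*>r}f(t,x,v+w)K(z,w)\dd w$.

\begin{lemma}\label{lem:tube}
There is $c_0>0$ such that the following holds. If $|\bar v-v_0|\le2$, $0<r\le1$, $\tau+h\le\bar t<T$ and $0<h\le c_0\jb{v_0}^{-\gamma-2s}r^{2s}$, then
\[
\textup{(a)}\quad f(\bar z)\ge\frac12\min_{\textup{bottom}}f,\qquad\qquad\textup{(b)}\quad f(\bar z)\ge\frac h2\inf_{\mathcal C}J_r.
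\]
\end{lemma}

\begin{proof}
Let $\lambda(t)=(t-\bar t+h)/(2h)\in[0,\frac12]$. In case (a), let $\mu$ be the minimum of $f$ on the bottom and put $\psi=\mu(1-\lambda-\Theta)$. In case (b), let $\mu=h\inf_{\mathcal C}J_r$ and put $\psi=\mu(\lambda-\Theta)$. We may assume $\mu>0$. In both cases $\psi(\bar z)=\mu/2$, $\psi\le f$ on the bottom, and $\psi\le0$ where $\Theta\ge1$.

Suppose that $f-\psi$ has a negative minimum over $\mathcal C$, attained at $z$. Then $z$ is not on the bottom, and $f(z)\le\mu$. Since $\TT\Theta=0$, the backward characteristic from $z$ stays in $\mathcal C$, so $\TT f\le\TT\psi$ at $z$. The point $v$ minimises $(f-\psi)(t,x,\cdot)$ over all of $\R^d$. Hence
\[
\delta_w^2f\ge\delta_w^2\psi\ge-4\mu|w|_*^2/r^2.
\]
By Lemma \ref{lem:K}.iii, for $c_0$ small,
\[
\TT\psi\ge\LL_ff\ge J_r-2\mu\int\min\{1,|w|_*^2/r^2\}K\dd w\ge J_r-\frac\mu{4h}.
\]
In case (a) this is impossible because $\TT\psi=-\mu/(2h)$ and $J_r\ge0$. In case (b) it is impossible because $\TT\psi=\mu/(2h)$ and $J_r\ge\mu/h$.
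\end{proof}

\subsection{Two classical facts}
The first is Markov's inequality \cite{BE}. A polynomial $P$ of degree at most $k$ on an interval $I$ satisfies
\begin{equation}\label{eq:markov}
\max_I|P'|\le\frac{2k^2}{|I|}\max_I|P|.
\end{equation}
The second is an iteration lemma \cite[Lemma 8.18]{GM}.

\begin{lemma}\label{lem:iter}
Let $\varphi\ge0$ be bounded on $[\rho_-,\rho_+]$. Suppose that $\varphi(\rho)\le\frac12\varphi(\rho')+A(\rho'-\rho)^{-n}$ whenever $\rho_-\le\rho<\rho'\le\rho_+$. Then $\varphi(\rho_-)\le C_nA(\rho_+-\rho_-)^{-n}$.
\end{lemma}

\section{Decay in velocity}\label{sec:decay}

\begin{proposition}\label{prop:decay}
Let $f$ be a solution satisfying \eqref{eq:H}.
\begin{enumerate}[i.]
\item If $f(0)\le A_0e^{-a_0\jb v^\beta}$ with $\beta\in(0,2]$, then $f\le Ce^{-a\jb v^\beta}$ on $[0,T)$. Here $C$ and $a>0$ depend also on $A_0,a_0,\beta$.
\item Assume \eqref{eq:D}. Let $\beta=\beta_0$ if $\gamma\le0$, and $\beta=\min\{1,\gamma\}$ if $\gamma>0$. There is $a>0$ such that $|\partial^\alpha f|\le C_\alpha e^{-a\jb v^\beta}$ for $t\ge\tau$ and all $\alpha$.
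\end{enumerate}
\end{proposition}

The proof rests on the following estimate at a contact point.

\begin{lemma}\label{lem:contact}
There are $q,c_1>0$ such that for every $A>0$ one can find $R\ge1$ and $a_1>0$ with the following property. Let $\phi:[0,\infty)\to[0,\infty)$ be concave, non-decreasing and smooth on $(0,\infty)$. Assume that $\phi(0)=0$, $\phi(1)\le a_1$, and that $\lambda\phi'(\lambda)$ is non-decreasing. Put
\[
g(v)=A\jb v^{-q}e^{-\phi(\jb v^2)}.
\]
If $F$ is smooth, $0\le F\le g$, $m_0\le\int F\le M_0$, and $F(v)=g(v)$ at a point with $|v|\ge R$, then
\[
\Q(F,F)(v)\le-c_1|v|^\gamma g(v).
\]
\end{lemma}

\begin{proof}
We take $q\ge d+16$. In this proof $C$ and $c$ do not depend on $q$ or $A$.

\step{Step 1: The barrier.}
Put $E=\jb v^2$, $\Phi(\lambda)=\frac q2\log\lambda+\phi(\lambda)$ and
\[
\kappa=E\Phi'(E)\ge\frac q2,\qquad\ell=\Phi'(E)^{-1/2}=\sqrt{E/\kappa}\le\frac{|v|}2.
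\]
Since $\ell^{-2}\le q/(2R^2)+a_1$, we can make $\ell$ as large as we like by the choice of $R$ and $a_1$.

The function $\Phi'$ is non-increasing and $\lambda\Phi'(\lambda)$ is non-decreasing. So on $[E-\ell^2,E+\ell^2]$ we have $0\le\Phi'\le2\ell^{-2}$ and $|\Phi''|\le2\ell^{-4}$. This gives
\[
e^{\Phi(E)-\Phi(E+\xi)}\le1-\xi\ell^{-2}+C\xi^2\ell^{-4}\qquad\text{for }|\xi|\le\ell^2.
\]
With $u=v+y$, \eqref{eq:geom} gives $\jb{v\pm w}^2=E\pm2u\cdot w+|w|^2$. Therefore
\begin{equation}\label{eq:second}
\delta_w^2g(v)\le Cg(v)\,\frac{(|u|^2+|w|^2)|w|^2}{\ell^4}\qquad\text{if }2|u||w|+|w|^2\le\ell^2.
\end{equation}
We split the integral defining $\LL_FF(v)$ into parts $I_1,\dots,I_4$, and use $F(v+w)-F(v)\le g(v+w)-g(v)$ where convenient.

\step{Step 2: Slow partners.}
Let $I_1$ be the part where $|u|\le\eps\ell$, with $\eps\in(0,\frac18]$. There $|y|\approx|v|$ and $|y|\ge\ell$. Consider the inner integral in \eqref{eq:nu}.

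By \eqref{eq:second}, the range $|w|\le2\eps\ell$ contributes at most $C\eps^{4-2s}\ell^{-2s}g(v)$. For $|w|>2\eps\ell$ we have $g(v+w)\le g(v)$. For $\ell/2\le|w|\le\ell$ we have $\jb{v+w}^2\ge E+\ell^2/8$, and so
\[
g(v+w)\le\Big(1+\frac1{8\kappa}\Big)^{-\kappa}g(v)\le\frac89\,g(v).
\]
This range contributes at most $-c\ell^{-2s}g(v)$. We fix $\eps$ so small that it dominates. If $\ell$ is large, then $F\le A\jb u^{-q}$ implies $\int_{|u|\le\eps\ell}F\ge m_0/2$. Since $|v|^2\ell^{-2}\approx\kappa$, we obtain
\[
I_1\le-c_2\kappa^s|v|^\gamma g(v),
\]
with $c_2>0$ independent of $q$ and $A$.

\step{Step 3: Fast partners.}
Let $|u|>\eps\ell$ and $\delta=\eps\ell^2/(4|u|)\le\ell/4$. Let $I_2$ be the part where $|w|\le\delta$. There $\delta_w^2g\le Cg(v)|w|^2/\delta^2$ by \eqref{eq:second}.

Let $I_3$ be the part where $|w|>\delta$ and $|v+w|\ge|v|/4$. By \eqref{eq:geom} and the subadditivity of $\phi$, there
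\[
F(u)F(v+w)\le4^qA\jb u^{-q}g(v).
\]
Dropping the loss term in $I_3$, we find
\[
I_2+I_3\le C_qA\,g(v)\int\jb u^{-q}|u-v|^{\gamma+2s}\Big(\frac{|u|}{\ell^2}\Big)^{2s}\dd u\le C_qA\,\ell^{-2s}\kappa^s|v|^\gamma g(v).
\]

In the remaining part $I_4$ we have $|v+w|<|v|/4$. Hence $|w|\approx|v|$ and $|y|\ge|w|\ge3|v+w|$, so that
\[
\jb u^2=E+2(v+w)\cdot y+|y|^2\ge E+|y|^2/3.
\]
Thus $F(u)\le g(v)(1+|y|^2/(3E))^{-q/2}$. The second formula in \eqref{eq:nu} gives $I_4\le CM_0|v|^\gamma g(v)$.

\step{Step 4: Conclusion.}
Splitting the convolution at $|u|=|v|/2$ gives $(F*|\cdot|^\gamma)(v)\le(CM_0+C_qA/|v|)|v|^\gamma$. Altogether
\[
\Q(F,F)(v)\le\Big[-c_2\kappa^s+CM_0+C_qA\big(\ell^{-2s}\kappa^s+|v|^{-1}\big)\Big]|v|^\gamma g(v).
\]
Fix $q$ with $c_2(q/2)^s\ge4CM_0$. Then take $R$ large and $a_1$ small. The bracket is at most $-c_2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
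In part i.\ let $t_*=0$. In part ii.\ with $\gamma>0$ let $t_*=\tau/4$. By Theorem \ref{thm:known} there is $A$ such that $f\le\frac A4\jb v^{-q}$ for $t\ge t_*$. In part i.\ we also arrange that $f(0)\le\frac A4\jb v^{-q}e^{-a_0\jb v^\beta/2}$.

Take $R$ and $a_1$ from Lemma \ref{lem:contact}. Decrease $a_1$ so that $a_1\jb R^2\le\log2$ and, in part i., $a_1\le a_0/2$. Put $a(t)=a_1$ in part i., and $a(t)=\min\{a_1,c_1(t-t_*)/4\}$ in the other case. For $n\ge1$ let
\[
g_n(t,v)=A\jb v^{-q}\Big(1+\frac{a(t)\jb v^\beta}n\Big)^{-n}\ge A\jb v^{-q}e^{-a(t)\jb v^\beta}.
\]
The function $\phi(\lambda)=n\log(1+a(t)\lambda^{\beta/2}/n)$ is admissible in Lemma \ref{lem:contact}.

We have $f<g_n$ at $t=t_*$ and for $|v|\le R$. By rapid decay, $f<g_n$ also holds for large $|v|$, locally uniformly in $t$. So if $f<g_n$ fails somewhere, there is a first contact point, and it has $|v|>R$. At this point, with left derivatives in time,
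\[
\Q(f,f)=\TT f\ge\partial_tg_n\ge-a'(t)\jb v^\beta g_n\ge-\frac{c_1}2|v|^\gamma g_n.
\]
This contradicts Lemma \ref{lem:contact}. Letting $n\to\infty$ proves i., and proves ii.\ for $\alpha=0$ and $t\ge\tau/2$.

For the derivatives, use Theorem \ref{thm:known}.ii and the interpolation inequality $\|f\|_{C^j}\le C_j\|f\|_{C^0}^{1/2}\|f\|_{C^{2j}}^{1/2}$ on $[t-\frac\tau2,t]\times\T^d\times B_1(v)$.
\end{proof}

\section{Growth of derivatives}\label{sec:gevrey}

\begin{proposition}\label{prop:gevrey}
There is $\varsigma\ge1$, depending only on $d,\gamma,s$ and the exponent $\beta$ of Proposition \ref{prop:decay}.ii, such that
\[
|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^\varsigma\qquad\text{for }t\ge\tau\text{ and all }\alpha.
\]
\end{proposition}

\subsection{A scale of norms}
Fix $t_0\in[\tau,T)$. Choose $a>0$ such that $|\partial^\alpha f|\le C_\alpha e^{-3a\jb v^\beta}$ for $t\ge\tau/2$. For $\rho\in[1,2]$ put
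\[
I_\rho=[t_0-\rho\tau/4,t_0],\qquad W_\rho(v)=e^{\rho a\jb v^\beta}.
\]
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Define
\[
\|g\|_{\rho,\mu}=\sup_{\bar v\in\R^d}W_\rho(\bar v)\,\big\|\zeta(\cdot-\bar v)g\big\|_{L^2(I_\rho\times\T^d;H^\mu_v)},\qquad
|g|_\rho=\sup_{I_\rho\times\T^d\times\R^d}W_\rho|g|,
\]
and $\|g\|_\rho=\|g\|_{\rho,0}$. These norms increase with $\rho$. Since $\beta\le1$, the weight $W_\rho$ varies by a bounded factor on balls of bounded radius. Hence any other fixed cutoff gives a norm that is controlled by this one.

In this section $n$ denotes an exponent that depends only on $d,\gamma,s,\beta$ and may increase from line to line. We write
\[
X\lesssim Y\qquad\text{if}\qquad X\le C(\rho'-\rho)^{-n}Y\quad\text{for all }1\le\rho<\rho'\le2.
\]
Such inequalities can be chained by inserting the midpoint $\rho''=(\rho+\rho')/2$. Polynomial weights are absorbed, since $\jb v^pW_\rho(v)\lesssim W_{\rho'}(v)$ for each fixed $p$ and the same holds with $\rho''$ in place of $\rho'$.

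Sobolev's embedding and interpolation give, for $0\le\mu<1+s$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:interp}
|g|_\rho\le C\max_{|\alpha|\le d+1}\|\partial^\alpha g\|_\rho,\qquad
\|g\|_{\rho,\mu}\le\eps\big(\|\nabla_vg\|_{\rho,s}+\|g\|_{\rho,s}\big)+C\eps^{-n}\|g\|_\rho.
\end{equation}
We fix $\mu=\max\{1,(1+3s)/2\}$, so that $2s<\mu<1+s$.

\subsection{Three linear estimates}
All functions in this subsection are smooth, and the norms above are finite for all their derivatives. Write $\Q=\Q^{\rm near}+\Q^{\rm far}$, where
\[
\Q^{\rm near}(F,G)(v)=\frac12\iint_{|w|\le1}F(v+y)\,\delta_w^2G(v)\dd\nu(y,w).
\]

\begin{lemma}\label{lem:bilinear}
We have
\begin{align*}
\|\Q^{\rm near}(F,G)\|_\rho&\lesssim\min\big\{|F|_{\rho'}\|G\|_{\rho',\mu},\ \|F\|_{\rho'}|\nabla_v^2G|_{\rho'}\big\},\\
\|\Q^{\rm far}(F,G)\|_\rho&\lesssim\min\big\{|F|_{\rho'}\|G\|_{\rho'},\ \|F\|_{\rho'}|G|_{\rho'}\big\}.
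\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi$ be the relevant right hand side. We take norms in $L^2(I_\rho\times\T^d\times B_2(\bar v))$ and apply Minkowski's inequality in $(y,w)$. Put
\[
\omega(y)=W_{\rho''}(\bar v)^{-1}e^{-(\rho'-\rho'')a\jb{\bar v+y}^\beta}.
\]
For $|w|\le1$, the norm of $F(\cdot+y)\delta_w^2G$ is at most $C\Pi|w|^\mu\omega(y)$. The norm of $F(\cdot+y)G$ is at most $C\Pi\omega(y)$. The same bound holds for $F(\cdot+y)G(\cdot+w)$ when $y\perp w$, because \eqref{eq:geom} implies
\[
W_{\rho''}(\bar v+y)\,W_{\rho''}(\bar v+w)\ge W_{\rho''}(\bar v).
\]
Since $\mu>2s$, \eqref{eq:carleman} and \eqref{eq:nu} bound both parts by
\[
C\Pi\int\big(|y|^{\gamma+2s}+|y|^\gamma\big)\omega(y)\dd y\lesssim\Pi\,\jb{\bar v}^2W_{\rho''}(\bar v)^{-1}\lesssim\Pi\,W_\rho(\bar v)^{-1}.\qedhere
\]
\end{proof}

In the next two proofs, $\zeta$ stands for $\zeta(\cdot-\bar v)$. We also use a smooth cutoff $\chi(t)\in[0,1]$ that equals $1$ on $I_\rho$, vanishes near the left end of $I_{\rho''}$, and satisfies $|\chi'|\le C/(\rho'-\rho)$.

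\begin{lemma}[Energy estimate]\label{lem:energy}
If $\TT g=\Q(f,g)+h$, then
\[
\|g\|_{\rho,s}^2\lesssim\|g\|_{\rho'}\big(\|g\|_{\rho'}+\|h\|_{\rho'}\big).
\]
\end{lemma}

\begin{proof}
Multiply the equation by $\chi^2\zeta^2g$ and integrate over $I_{\rho''}\times\T^d\times\R^d$. The transport term is at least $-\int\chi\chi'\zeta^2g^2$. For fixed $w$ with $|w|\le1$, put $m=\zeta^2K(\cdot,w)\ge0$. Then
\[
\int m\,g\,\delta_w^2g\dd v=\frac12\int g^2\,\delta_w^2m\dd v-\frac12\sum_\pm\int m\,\big(g(v\pm w)-g(v)\big)^2\dd v.
\]
By Lemma \ref{lem:K}.i, $|\delta_w^2m|\le C\jb{\bar v}^3|w|^{2-d-2s}\mathbf 1_{B_3(\bar v)}$. We estimate $\Q^{\rm far}(f,g)$ by Lemma \ref{lem:bilinear} and obtain
\begin{equation}\label{eq:diss}
\int\!\!\int_{|w|\le1}\chi^2\zeta^2K\,\big(g(v+w)-g(v)\big)^2\dd w\dd z\lesssim\frac{\jb{\bar v}^3}{W_{\rho''}(\bar v)^2}\,\|g\|_{\rho'}\big(\|g\|_{\rho'}+\|h\|_{\rho'}\big).
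\end{equation}

Let $\mathcal K=\{|w|\le1,\ |\bar v\cdot w|\le|w|\}$. By Lemma \ref{lem:K}.ii, $K\ge c|w|^{-d-2s}$ on $B_2(\bar v)\times\mathcal K$. For $u=\zeta g$ and $|w|\le1$,
\[
\big(u(v+w)-u(v)\big)^2\le2\zeta(v)^2\big(g(v+w)-g(v)\big)^2+C|w|^2g(v+w)^2\,\mathbf 1_{B_3(\bar v)}(v).
\]
By Plancherel's theorem in $v$, the right hand side of \eqref{eq:diss} therefore controls $\int\chi^2\,\mathfrak m(\eta)|\hat u|^2$, where
\[
\mathfrak m(\eta)=\int_{\mathcal K}|e^{iw\cdot\eta}-1|^2|w|^{-d-2s}\dd w.
\]
The directions of $\mathcal K$ form a set of measure at least $c/\jb{\bar v}$. The unit vectors $e$ with $|e\cdot\eta|\le\delta|\eta|$ form a set of measure at most $C\delta$. Restricting to $|w|\le1/|\eta|$, we get $\mathfrak m(\eta)\ge c\jb{\bar v}^{-3}|\eta|^{2s}$ for $|\eta|\ge1$. The lemma follows after absorbing the powers of $\jb{\bar v}$.
\end{proof}

\begin{lemma}[Transfer of regularity]\label{lem:transfer}
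For $\eps\in(0,1]$,
\[
\|\nabla_{t,x,v}g\|_\rho\lesssim\eps\big(\|\nabla_{x,v}g\|_{\rho',s}+\|g\|_{\rho',s}\big)+\eps^{-n}\big(\|\TT g\|_{\rho'}+\|g\|_{\rho'}\big).
\]
\end{lemma}

\begin{proof}
For $\nabla_vg$ this follows from \eqref{eq:interp}. Since $\partial_t=\TT-v\cdot\nabla_x$, it remains to treat $\nabla_xg$. Extend $u=\chi\zeta g$ by zero to $(-\infty,t_0]$, and let $\hat u(t,\xi,\eta)$ be its Fourier transform in $(x,v)$. For $\vartheta>0$,
\[
\hat u(t,\xi,\eta)=\hat u(t-\vartheta,\xi,\eta+\vartheta\xi)+\int_0^\vartheta\widehat{\TT u}(t-\vartheta',\xi,\eta+\vartheta'\xi)\dd\vartheta'.
\]
For $\xi\ne0$ take $\vartheta=2M/|\xi|$. Then $|\eta|\le M$ implies $|\eta+\vartheta\xi|\ge M$. With $L^2$ norms in $t\le t_0$ and $\eta$, we deduce
\[
\|\hat u(\xi)\|\le2\big\|\mathbf 1_{|\eta|\ge M}\,\hat u(\xi)\big\|+\frac{2M}{|\xi|}\big\|\widehat{\TT u}(\xi)\big\|.
\]
Multiplying by $|\xi|$ and summing the squares gives
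\[
\|\nabla_xu\|_{L^2}\le2M^{-s}\|\nabla_xu\|_{L^2_{t,x}H_v^s}+2M\|\TT u\|_{L^2}.
\]
Take $M=\eps^{-1/s}$ and note that $\TT u=\chi\zeta\TT g+\chi'\zeta g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gevrey}}
Put $D=d+3$ and
\[
X_k(\rho)=\max_{|\alpha|\le k}\|\partial^\alpha f\|_{\rho,s},\qquad Y_k(\rho)=\max_{|\alpha|=k}\|\partial^\alpha f\|_\rho,
\]
\[
Z_k=kX_{k-1}+R_k,\qquad R_k=\sum_{2\le i\le k/2}\binom kiX_{i+D}X_{k-i+1}.
\]
Each $X_k$ is bounded by a constant $C_k$ independent of $t_0$. The constants implicit in $\lesssim$ below do not depend on $k$.

\step{Step 1: The differentiated equation.}
The operator $\Q$ commutes with translations. So for $|\alpha|=k$ we have $\TT\partial^\alpha f=\Q(f,\partial^\alpha f)+h_\alpha$, where
\[
h_\alpha=[\TT,\partial^\alpha]f+\sum_{0<\alpha'\le\alpha}\binom\alpha{\alpha'}\Q\big(\partial^{\alpha'}f,\partial^{\alpha-\alpha'}f\big).
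\]
The commutator is a sum of at most $k$ derivatives of order $k$. The binomial coefficients with $|\alpha'|=j$ add up to $\binom kj$.

We apply Lemma \ref{lem:bilinear} and \eqref{eq:interp}, placing the factor of lower order in the supremum norm. The terms with $j\in\{1,k-1,k\}$ contribute $kX_k$. For $2\le j\le k/2$ we get $\binom kjX_{j+D}X_{k-j+1}$. For $k/2<j\le k-2$ we get $\binom kjX_jX_{k-j+D}$. Hence
\begin{equation}\label{eq:source}
\|h_\alpha\|_\rho\lesssim kX_k(\rho')+R_k(\rho').
\end{equation}

\step{Step 2: Gain of one derivative.}
Let $k\ge2$ and $|\alpha|=k-1$. By Lemma \ref{lem:bilinear}, \eqref{eq:interp}, \eqref{eq:source} and $R_{k-1}\le R_k$,
\[
\|\TT\partial^\alpha f\|_\rho\lesssim\eps'X_k(\rho')+\eps'^{-n}Z_k(\rho')\qquad\text{for }\eps'\in(0,1].
\]
Insert this in Lemma \ref{lem:transfer}, with $\eps'$ a high power of $\eps$. We obtain
\[
Y_k(\rho)\lesssim\eps X_k(\rho')+\eps^{-n}Z_k(\rho').
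\]
Lemma \ref{lem:energy} and \eqref{eq:source}, together with $X_{k-1}\le Z_k$, then give
\[
X_k(\rho)^2\lesssim\big(\eps X_k(\rho')+\eps^{-n}Z_k(\rho')\big)\big(kX_k(\rho')+Z_k(\rho')\big).
\]
Choose $\eps=c(\rho'-\rho)^n/k$ and use Young's inequality. With a larger $n$,
\begin{equation}\label{eq:gain}
X_k(\rho)\le\frac12X_k(\rho')+C\Big(\frac k{\rho'-\rho}\Big)^nZ_k(\rho').
\end{equation}

\step{Step 3: Induction.}
Let $\rho_k=1+1/k$, $x_k=X_k(\rho_k)$ and $k_1=D+2$. For $k\ge4k_1$, only orders below $k$ occur in $Z_k$. Lemma \ref{lem:iter} applied to \eqref{eq:gain} on $[\rho_k,\rho_{k-1}]$ yields
\begin{equation}\label{eq:rec}
x_k\le Ck^n\Big(x_{k-1}+\sum_{2\le i\le k/2}\binom kix_{i+D}\,x_{k-i+1}\Big).
\end{equation}
We now fix this $n$, and set $\varsigma=n+k_1+2$ and $B=\max\{1,x_1,\dots,x_{4k_1}\}$. We claim that, for $H$ large,
\[
x_k\le y_k:=B\,H^{(k-k_1)_+}\big((k-k_1)_+!\big)^\varsigma.
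\]
This is clear for $k\le4k_1$. For larger $k$ and $2\le i\le k/2$,
\[
y_{i+D}\,y_{k-i+1}=B\,y_{k-1}\binom{k-1-k_1}{i-2}^{-\varsigma},\qquad\binom ki\le k^{k_1+1}\binom{k-1-k_1}{i-2}.
\]
So \eqref{eq:rec} and the induction hypothesis give $x_k\le CBk^\varsigma y_{k-1}$. On the other hand, $y_k\ge H(k/2)^\varsigma y_{k-1}$. This proves the claim. By \eqref{eq:interp}, $|\partial^\alpha f(t_0)|\le Cy_{|\alpha|+d+1}$, and the proposition follows. \qed

\section{Strong Harnack inequality}\label{sec:SH}

\begin{proof}[Proof of Theorem \ref{thm:SH}]
Fix $z_0$ with $t_0\ge\tau$. Let $V$ be the smallest integer with $V\ge\max\{\jb{v_0},V_0\}$. Here $V_0$ is a large constant, which allows us to absorb constants into powers of $V$. Put
\[
k=V^3,\qquad\vartheta=V^{-m},\qquad m=3\varsigma+43,
\]
with $\varsigma$ from Proposition \ref{prop:gevrey}. We use the Galilean coordinates $(t,X,\eta)$ for the point $(t_0+t,\,x_0+tv_0+X,\,v_0+\eta)$. They send $z_0$ to the origin and preserve the form of the tubes. All tubes in this proof are taken with the Euclidean norm.

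\step{Step 1: Polynomial approximation.}
Choose a unit vector $e\perp v_0$. Write $X=te/2+\xi$, and consider the tilted box
\[
\mathcal B=\big\{-\vartheta\le t\le0,\ \ |\xi|_\infty\le\vartheta V^{-11},\ \ |\eta|_\infty\le\vartheta V^{-11}\big\}.
\]
In the original variables, $\mathcal B$ is convex, contains $z_0$, and has diameter at most $CV\vartheta$. Let $P$ be the Taylor polynomial of $f$ at $z_0$ of degree $k-1$. By Proposition \ref{prop:gevrey} and Theorem \ref{thm:known}.iii,
\begin{equation}\label{eq:taylor}
\max_{\mathcal B}|f-P|\le C\,(Ck^\varsigma V\vartheta)^k\le2^{-k}\le\frac14e^{-CV^2}\le\frac14f(z_0).
\end{equation}
Let $S=\max_{\mathcal B}|P|$, so that $S\ge f(z_0)$. Our aim is to prove a reverse inequality with polynomial loss.

\step{Step 2: A sub-box on which $f$ is large.}
The function $P$ is a polynomial of degree less than $k$ in $(t,\xi,\eta)$. Take a point of $\mathcal B$ where $|P|=S$. Consider the points of $\mathcal B$ whose coordinates differ from it by at most $2V^{-7}$ times the corresponding side length. By \eqref{eq:markov}, at these points
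\[
|P|\ge S-4(2d+1)k^2V^{-7}S\ge S/2,
\]
and so $f\ge S/4$ by \eqref{eq:taylor}. These points form a sub-box of $\mathcal B$ whose half-sides are at least $V^{-7}$ times the sides of $\mathcal B$. Let $(t_1,\xi_1,\eta_1)$ be its centre, so that $-\vartheta\le t_1\le-\vartheta V^{-7}$. Put
\[
X_1=t_1e/2+\xi_1,\qquad\eta_2=X_1/t_1,\qquad h=\vartheta V^{-19}.
\]
Then $|\eta_1|\le V^{-3}$, $|\eta_2-e/2|\le V^{-3}$, and
\begin{equation}\label{eq:seed}
f\ge S/4\qquad\text{if }|t-t_1|\le3h,\quad|X-X_1|\le3h,\quad|\eta-\eta_1|\le h.
\end{equation}
A particle at $(t_1,X_1)$ with velocity $\eta_2$ reaches $X=0$ at time $0$.

If $|\eta|\le1$ and $|w\pm e/2|\le V^{-2}$, then $|(v_0+\eta)\cdot w|\le2|w|$. So by Lemma \ref{lem:K}.ii,
\begin{equation}\label{eq:jump}
K(v_0+\eta,w)\ge c\qquad\text{if }|\eta|\le1,\quad|w\pm e/2|\le V^{-2}.
\end{equation}

\step{Step 3: First collision.}
Let $|X-X_1|\le h$ and $|\eta-\eta_2|\le V^{-3}$. Consider the tube with top $(t_1,X,\eta)$, height $h$ and radius $r=V^{-3}$. It is admissible in Lemma \ref{lem:tube}.

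By \eqref{eq:tubesize}, its points $(t',X',\eta')$ satisfy $|t'-t_1|\le h$, $|X'-X_1|\le2h$ and $|\eta'-e/2|\le3V^{-3}$. Hence $\eta'+w\in B_h(\eta_1)$ implies $|w+e/2|\le V^{-2}$. By \eqref{eq:seed} and \eqref{eq:jump}, $J_r\ge cSh^d$ in the tube. Lemma \ref{lem:tube}(b) gives
\begin{equation}\label{eq:first}
f(t_1,X,\eta)\ge cSh^{d+1}\qquad\text{if }|X-X_1|\le h,\quad|\eta-\eta_2|\le V^{-3}.
\end{equation}

\step{Step 4: Free flight.}
Let $-h/8\le t\le0$, $|X|\le h/8$ and $|\eta-\eta_2|\le h/8$. Consider the tube with top $(t,X,\eta)$, height $t-t_1\in(0,\vartheta]$ and radius $V^{-20}$. It is admissible because $\vartheta\le V^{-43}\le c_0V^{-2}V^{-40s}$. Its bottom is centred at the position
\[
X-(t-t_1)\eta=X_1+X-t\eta+t_1(\eta-\eta_2),
\]
which is within $3h/8$ of $X_1$. By \eqref{eq:tubesize}, the spatial radius of the bottom is at most $2\vartheta V^{-20}\le h/2$. So the bottom lies in the set of \eqref{eq:first}, and Lemma \ref{lem:tube}(a) gives
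\begin{equation}\label{eq:flight}
f(t,X,\eta)\ge cSh^{d+1}\qquad\text{if }-h/8\le t\le0,\quad|X|\le h/8,\quad|\eta-\eta_2|\le h/8.
\end{equation}

\step{Step 5: Second collision.}
Consider the tube with top $(0,0,0)$, height $h/8$ and radius $r=V^{-3}$. In it, $|X|\le h/8$, and $\eta+w\in B_{h/8}(\eta_2)$ implies $|w-e/2|\le V^{-2}$. By \eqref{eq:flight} and \eqref{eq:jump}, $J_r\ge cSh^{2d+1}$ in the tube. Lemma \ref{lem:tube}(b) gives $f(z_0)\ge cSh^{2d+2}$. Therefore
\begin{equation}\label{eq:key}
S\le V^{N_1}f(z_0),\qquad N_1=(2d+2)(m+19)+1.
\end{equation}

\step{Step 6: Conclusion.}
In the coordinates $(t,\xi,\eta)$, the original derivatives are $\partial_t-(v_0+e/2)\cdot\nabla_\xi$, $\nabla_\xi$ and $\nabla_\eta$. By \eqref{eq:markov}, each of them multiplies the maximum over $\mathcal B$ of a polynomial of degree less than $k$ by at most
\[
CVk^2\vartheta^{-1}V^{11}\le V^{m+19}.
\]
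For $1\le|\alpha|<k$, \eqref{eq:key} therefore yields
\[
|\partial^\alpha f(z_0)|=|\partial^\alpha P(z_0)|\le V^{(m+19)|\alpha|+N_1}f(z_0).
\]
For $|\alpha|\ge k$ we have $1\le2^{|\alpha|}f(z_0)$ by \eqref{eq:taylor}, and we use Proposition \ref{prop:gevrey}. Since $V\le C\jb{v_0}$, this proves \eqref{eq:logder}.

In particular, for $t\ge\tau/2$,
\begin{equation}\label{eq:lip}
|\nabla_{t,x,v}\log f|\le C\jb v^N.
\end{equation}
For $r\le1$ the cylinder $Q_r(z_0)$ is convex and has diameter at most $C\jb{v_0}r^{\min\{1,2s\}}$. So \eqref{eq:SH} follows after increasing $N$.

Finally, let $r_0=c\jb{v_0}^{-N}\le\frac14$. By \eqref{eq:logder} and \eqref{eq:lip}, $|\delta_w^2f(z_0)|\le Cf(z_0)|w|^2/r_0^2$ for $|w|\le r_0$. Using $\LL_ff\le\TT f$ and Lemma \ref{lem:K}.iii, we get
\[
J_{r_0}(z_0)\le\TT f(z_0)+Cf(z_0)\int\min\{1,|w|^2/r_0^2\}K\dd w\le C\big(\jb{v_0}^{N+1}+\jb{v_0}^2r_0^{-2s}\big)f(z_0).
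\]
This gives \eqref{eq:tail} after increasing $N$ once more.
\end{proof}

\section{Pointwise Harnack inequality}\label{sec:pw}

\subsection{Comparison of velocities}
In this subsection $t\ge\tau$ and $x$ are fixed.

\begin{lemma}\label{lem:onejump}
Let $|w|\ge1$, $V\ge3+|v|+|w|$ and $p=|v\cdot w|/|w|$. Then
\[
f(v+w)\le V^Ce^{C(p^2+|w|^2)}f(v).
\]
\end{lemma}

\begin{proof}
Let $r=cV^{-N}$ and $|w'-w|\le r$. Then $|w'|\ge|w|/2$ and $|v\cdot w'|/|w'|\le2p+2$. Also $f(v+w')\ge\frac12f(v+w)$ by \eqref{eq:lip}. We restrict the integral in \eqref{eq:tail} to these $w'$ and apply Lemma \ref{lem:K}.ii. This gives
\[
c\,r^dV^{-d-2}e^{-C(p^2+|w|^2)}f(v+w)\le CV^Nf(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}.i]
\leavevmode

\step{Step 1: One link.}
Note that $L\ge1$. We claim that
\begin{equation}\label{eq:link}
f(\tilde v)\le e^{CL}f(v)\qquad\text{if }|v|,|\tilde v|\le e^L,\quad|v-\tilde v|\le\sqrt L,\quad\big||v|^2-|\tilde v|^2\big|\le L.
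\end{equation}
The hypotheses imply $|v\cdot(\tilde v-v)|\le L$. Choose $w_1\perp v$ with $|w_1|=2\sqrt L$, and put $w_2=\tilde v-v-w_1$. Then
\[
\sqrt L\le|w_2|\le3\sqrt L,\qquad|(v+w_1)\cdot w_2|\le7L.
\]
Apply Lemma \ref{lem:onejump} to $(v,w_1)$, where $p=0$, and to $(v+w_1,w_2)$, where $p\le7\sqrt L$. This gives \eqref{eq:link}.

\step{Step 2: The chain.}
We may assume $|v_1|\le|v_2|$ and $v_2\ne0$. Join $v_1$ to $|v_1|v_2/|v_2|$ by a shortest arc of the sphere of radius $|v_1|$, and continue radially to $v_2$. This path has length at most $C|v_1-v_2|$, and $|v|^2$ is monotone along it. It can be cut into at most
\[
C\Big(1+\frac{|v_1-v_2|}{\sqrt L}+\frac{|v_2|^2-|v_1|^2}L\Big)
\]
pieces to which \eqref{eq:link} applies, in both directions. This proves \eqref{eq:vel}.
\end{proof}

\subsection{Comparison along characteristics}

\begin{lemma}\label{lem:char}
Let $\tau\le t_1<t_2<T$ and $L=\log(3+|v_0|)$. Then
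\[
\log\frac{f(t_1,x,v_0)}{f(t_2,x+(t_2-t_1)v_0,v_0)}\le CL\big(L+(t_2-t_1)\jb{v_0}^{\gamma+2s}\big).
\]
\end{lemma}

\begin{proof}
We use the norm $|\eta|_*=(|\eta|^2+(v_0\cdot\eta)^2)^{1/2}$. By \eqref{eq:vel}, at every time $t\ge\tau$ and every position,
\begin{equation}\label{eq:ell}
e^{-CL}f(v_0)\le f(v_0+\eta)\le e^{CL}f(v_0)\qquad\text{if }|\eta|_*\le3.
\end{equation}
For $0<\vartheta\le t_2-t_1$ define
\[
\mathsf m(\vartheta)=\min_{|\eta|_*\le1}f\big(t_1+\vartheta,\ x+\vartheta(v_0+\eta),\ v_0\big).
\]
By \eqref{eq:lip}, $\mathsf m(\vartheta)\ge\frac12f(t_1,x,v_0)$ for $\vartheta\le\vartheta_0:=c\jb{v_0}^{-N-1}$.

Let $h_0=\frac14c_0\jb{v_0}^{-\gamma-2s}$. We claim that
\begin{equation}\label{eq:mstep}
\mathsf m(\vartheta+h)\ge e^{-CL}\,\mathsf m(\vartheta)\qquad\text{for }0<h\le\min\{\vartheta,\ h_0,\ t_2-t_1-\vartheta\}.
\end{equation}
Given $|\eta|_*\le1$, consider the tube of height $h$ and radius $\frac12$ with top
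\[
\bar z=\big(t_1+\vartheta+h,\ x+(\vartheta+h)(v_0+\eta),\ v_0+2\eta\big).
\]
By \eqref{eq:tubesize}, the positions in its bottom are within $|\cdot|_*$-distance $h$ of $x+\vartheta v_0+(\vartheta-h)\eta$. They are therefore within distance $\vartheta$ of $x+\vartheta v_0$. The velocities in the bottom are within distance $\frac52$ of $v_0$. So by \eqref{eq:ell}, $f\ge e^{-CL}\mathsf m(\vartheta)$ on the bottom. Lemma \ref{lem:tube}(a) and one more use of \eqref{eq:ell} give \eqref{eq:mstep}.

Start from $\vartheta=\min\{\vartheta_0,t_2-t_1\}$ and always take the largest admissible $h$. We reach $t_2-t_1$ after at most $CL+(t_2-t_1)/h_0$ steps. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pw}.ii]
Pass from $v_1$ to $u$ at $(t_1,x_1)$ by \eqref{eq:vel}. Follow the characteristic to $(t_2,x_2,u)$ by Lemma \ref{lem:char}. Then pass from $u$ to $v_2$ by \eqref{eq:vel}.
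\end{proof}

\subsection{Energy shells}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Put $\vartheta=t_2-t_1$. If $\vartheta<1/R$, then $R^2\le R/\vartheta$, and \eqref{eq:shell} follows from Theorem \ref{thm:known}.

Let $\vartheta\ge1/R$, and let $(x_1,v_1),(x_2,v_2)\in\Sigma_R$. We choose the representative of $x_2$ in $\R^d$ so that $u=(x_2-x_1)/\vartheta$ satisfies $|u-v_1|\le\sqrt d/\vartheta$. Then, for $i=1,2$,
\[
V\le CR,\qquad|v_i-u|\le CR,\qquad\big||v_i|^2-|u|^2\big|\le CR/\vartheta.
\]
Now \eqref{eq:pw} gives \eqref{eq:shell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
When $\gamma+2s<2$, the exponent in \eqref{eq:shell} is $o(R^2)$ for fixed times. This gives the two inequalities. The rate $\mathfrak a$ is finite by Theorem \ref{thm:known}, and it is independent of $e$ by \eqref{eq:vel}. By \eqref{eq:shell},
\[
\sup_x\mathfrak a(t_2,x)\le\inf_x\mathfrak a(t_1,x)\qquad\text{for }0<t_1<t_2.
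\]
So the open intervals $\big(\inf_x\mathfrak a(t,x),\sup_x\mathfrak a(t,x)\big)$ are pairwise disjoint, and at most countably many of them are non-empty.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We perturb the Maxwellian $\mathcal M=e^{-|v|^2}$ by a small beam near $Re_1$, and show that the beam turns slowly. Write $\varkappa=\gamma+2s<1$ and $v_\perp=(v_2,\dots,v_d)$. Put
\[
\Gamma=R^{(1+\varkappa)/2},\qquad\lambda=\sqrt{c_3\log R},\qquad\Lambda(v)=\Gamma\Big(1+\frac{|v|^2}{R^2}\Big)\ge R^{(1-\varkappa)/2}\jb v^\varkappa.
\]
The constant $c_3>0$ is chosen in Step 3, and $R$ is so large that $\lambda\ge1$.

\step{Step 1: The initial datum.}
For $a\in(0,\frac14]$ let
\[
f_0^R=\mathcal M+h_0,\qquad h_0(v)=\frac12\exp\Big(-2\lambda^2-\frac{R^2}2-a|v|^2-|v-Re_1|^2\Big).
\]
Whatever the value of $a$, we have $\mathcal M\le f_0^R\le2e^{-|v|^2/4}$. By the conservation laws and the $H$-theorem, a corresponding solution $f$ satisfies \eqref{eq:H}--\eqref{eq:D} with constants independent of $R$ and $a$. By Proposition \ref{prop:decay}.i, we can therefore fix $a$, independently of $R$, so that
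\begin{equation}\label{eq:qual}
f\le Ce^{-2a|v|^2}.
\end{equation}

\step{Step 2: A bilinear estimate.}
Let $a'\in[a/2,a]$ and $G=\exp(-a'|v|^2-\lambda\jb{v_\perp})$. Then $\mathcal M\le e^{2\lambda^2}G$. We claim that
\begin{equation}\label{eq:bil}
|\Q(F,U)|\le e^{C\lambda^2}\jb v^\varkappa G\qquad\text{if }|F|\le G\text{ and }U\in\{G,\mathcal M\}.
\end{equation}
Let $u=v+y$ and $\delta=1/(\lambda+|u|)$. For $|w|\le\delta$, \eqref{eq:geom} gives $|\delta_w^2U|\le CU(v)|w|^2/\delta^2$. Consider this part of \eqref{eq:carleman}, together with the loss term for $|w|>\delta$ and the convolution term. Their sum is bounded by
\[
CU(v)\int G(u)\Big(|u-v|^\varkappa(\lambda+|u|)^{2s}+|u-v|^\gamma\Big)\dd u\le C\lambda^2\jb v^\varkappa U(v).
\]
It remains to estimate the gain term for $|w|>\delta$. Conservation of momentum gives $\jb{v_\perp}\le\jb{u_\perp}+\jb{v'_\perp}+|v_*|$. With \eqref{eq:geom}, this implies
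\[
G(u)G(v')\le G(v)\,e^{-a'|v_*|^2+\lambda|v_*|}\le e^{C\lambda^2}G(v)\,e^{-a|v_*|^2/4}.
\]
Moreover, $|w|>\delta$ implies $|v-v_*|\sin(\theta/2)=|w|\ge1/(\lambda+1+|v_*|)$. In the variables $(v_*,\sigma)$ the gain term is therefore at most
\[
e^{C\lambda^2}G(v)\int e^{-a|v_*|^2/4}|v-v_*|^\varkappa(\lambda+1+|v_*|)^{2s}\dd v_*.
\]
This proves \eqref{eq:bil}.

\step{Step 3: Upper bound.}
Let $h=f-\mathcal M$, so that $\partial_th=\Q(f,h)+\Q(h,\mathcal M)$. For $t\in[0,2]$ put
\[
g=\exp\Big(-\frac{R^2}2+t\Lambda(v)-a|v|^2-\lambda\jb{v_\perp}\Big).
\]
For large $R$ we have $g=\eps(t)G$, where $\eps(t)=e^{t\Gamma-R^2/2}\le1$ and $G$ is as in Step 2 with $a'=a-t\Gamma/R^2$.

We claim that $|h|<g$ on $[0,2]$. This holds at $t=0$, because $|v-Re_1|^2\ge\lambda\jb{v_\perp}-2\lambda^2$. By \eqref{eq:qual}, it also holds for large $|v|$, uniformly in $t$. If the claim fails, there is a first contact point, where $\pm h=g$. At that time $0\le f\le2e^{2\lambda^2}G$. At that point, \eqref{eq:bil} gives
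\[
\Lambda g=\partial_tg\le\pm\partial_th\le\Q(f,g)+|\Q(h,\mathcal M)|\le e^{C\lambda^2}\jb v^\varkappa g=R^{Cc_3}\jb v^\varkappa g.
\]
This is impossible if $Cc_3<(1-\varkappa)/2$, and we fix such a $c_3$. Hence, for $t\in[0,2]$,
\begin{equation}\label{eq:up}
f(t,Re_2)\le e^{-R^2}+\exp\Big(-\frac{R^2}2-aR^2+4\Gamma-\lambda R\Big).
\end{equation}

\step{Step 4: Lower bound.}
Let $\underline g=h_0e^{-t\Lambda}$. For $t\le2$ and large $R$, the Hessian of $-\log\underline g$ is at most $4\,\mathrm{Id}$. Hence
\[
\underline g(v+w)+\underline g(v-w)\ge2e^{-2|w|^2}\underline g(v).
\]
By \eqref{eq:nu} and \eqref{eq:H}, for large $R$,
\[
\LL_f\underline g\ge-C\jb v^\varkappa\underline g>\partial_t\underline g.
\]
If $f-\underline g$ took a negative value on $[0,2]\times\R^d$, its minimum would be attained at a positive time. There we would have
\[
\partial_tf\le\partial_t\underline g<\LL_f\underline g\le\LL_ff\le\partial_tf,
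\]
a contradiction. So $f\ge\underline g$, and in particular
\begin{equation}\label{eq:low}
f(1,Re_1)\ge\frac12\exp\Big(-\frac{R^2}2-aR^2-2\lambda^2-2\Gamma\Big).
\end{equation}
Since $a\le\frac14$ and $\Gamma=o(R)$, \eqref{eq:up} and \eqref{eq:low} give $f(1,Re_1)\ge e^{\lambda R/2}f(t,Re_2)$ for all $t\in[0,2]$ when $R$ is large.
\end{proof}

\end{document}
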